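\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{trapping}{Trapping Lemma}

\def\RR{\mathbb{R}}
\def\eps{\epsilon}
\def\cC{\mathcal{C}}
\def\diam{\operatorname{diam}}
\def\interior{\operatorname{Int}}
\def\Hom{\operatorname{Homeo}}

\title{A short proof that generic continuous maps are weird}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Abdenur and Andersson:
a generic continuous map of a compact manifold, and a generic homeomorphism
in dimension at least two, has convergent Birkhoff averages almost
everywhere, is totally singular, and has no physical measure. We perturb the
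map so as to trap finitely many orbits, and then conjugate it so that almost
all of the mass follows these orbits. No triangulation is used, and the proof
applies to topological manifolds with any non-atomic reference measure.
\end{abstract}

\section{Introduction}

It has been known since the work of Oxtoby and Ulam \cite{OU41} that a
typical volume preserving homeomorphism is ergodic, so that almost all of its
orbits share the same statistics. Abdenur and Andersson \cite{AA} found out
what happens when volume is no longer required to be invariant. Almost every
orbit still has statistics, but in dimension two or more almost no two orbits
have the same ones.

\begin{theorem*}[Abdenur--Andersson]
Let $f$ be a generic homeomorphism, or a generic continuous self-map, of a
closed manifold. Then the time averages of all continuous functions converge
along Lebesgue almost every orbit. Unless $f$ is a circle homeomorphism, it
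is moreover totally singular and has no physical measure.
\end{theorem*}

This note proves the whole theorem by separating the dynamics from the
measure. We first perturb $f$ so that finitely many points, one in each of a
collection of small cubes, fall into disjoint attracting cycles of small
sets. This is a closing lemma, in which the measure plays no part. We then
take a homeomorphism $h$ that squeezes most of each cube into a tiny
neighbourhood of its chosen point, and replace the perturbed map $g$ by
$h^{-1}gh$. Composing with $h$ could destroy the cycles just built, but
conjugating by $h$ cannot. After the conjugation, most of each cube behaves
as its chosen point did before.

\section{Some background}

The proof in \cite{AA} rests on the Shredding Lemma, which imposes a
combinatorial model on the map over the entire manifold. For homeomorphisms
it uses a triangulation, a subdivision of each simplex into ``pizza slices'',
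and a system of tunnels leading each slice to a prescribed slice of another
simplex. Guih\'eneuf \cite{G1} (see also \cite[Chapter 4]{G2}) outlined a
shorter proof of a refined Shredding Lemma for homeomorphisms in dimension at
least two. It draws on the conservative theory, notably the homeomorphic
measures theorem of \cite{OU41}. Catsigeras and Troubetzkoy
\cite[Section 3]{CT} obtained the convergence of averages quickly from a
triangulation, but they rely on \cite{AA} for the absence of physical
measures. On topological manifolds of dimension at least three, Bernardes
\cite{B} showed that almost every limit set of a generic homeomorphism is an
odometer, for any given finite measure; this also gives convergence. The
behaviour of Baire-generic points is described in \cite{AHK}.

The argument below needs no triangulation, no homeomorphic measures theorem
and no global combinatorial model. Most of its individual devices are old.
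Radial squeezing appears in \cite{AA,CT}, and the use of a homeomorphism to
turn a topologically large set into one of large measure goes back to
\cite{OU38}. Closing an orbit by a local perturbation is classical, and
perturbations prescribed near finitely many points are standard for
non-invertible maps; compare \cite{L,AA}. Our traps are a variant of the
cycles of small sets in \cite{AA} and the shrinking sets in \cite{CT}, and we
deduce convergence and the absence of physical measures from them as
\cite{AA} does. The effect of conjugation on the reference measure is noted
in \cite[Remark 3.7]{AA}. What we contribute is the use of conjugation to
reduce the theorem to finitely many orbits. None of these results is assumed
in what follows.

\section{The Results}

Let $M$ be a compact topological manifold without boundary, of dimension
$n\ge1$, with a metric $d$. Let $m$ be a Borel probability on $M$ without
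atoms, for instance a normalized volume. We write $\cC$ for either the space
$C^0(M)$ of continuous self-maps or the space $\Hom(M)$ of homeomorphisms,
with the uniform distance, also denoted by $d$. Both are Baire spaces. A
property is \emph{generic} if it holds on a countable intersection of open
dense sets. The case where $\cC=\Hom(M)$ and $n=1$ will be called
\emph{exceptional}.

The \emph{Birkhoff limit} of a point $x$ is the weak* limit
$\mu_x=\lim_{t\to\infty}\frac1t\sum_{l=0}^{t-1}\delta_{f^l(x)}$, if it
exists. A probability $\mu$ is \emph{physical} if its basin
$\{x:\mu_x=\mu\}$ has positive $m$-measure. The map $f$ is \emph{totally
singular} if $m(f^{-1}(\Lambda))=0$ for some Borel set $\Lambda$ with
$m(\Lambda)=1$.

\begin{definition}[\cite{AA}]
A map is \emph{weird} if $m$-almost every point has a Birkhoff limit, the map
is totally singular, and it has no physical measure.
\end{definition}

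\begin{theorem}\label{main}
For a generic $f\in\cC$, almost every point has a Birkhoff limit and $f$ is
totally singular. Outside the exceptional case, a generic $f\in\cC$ also has
no physical measure, and is therefore weird.
\end{theorem}

Two remarks on the scope of this statement:

\begin{itemize}
\item For smooth $M$ and a volume $m$, it contains both Theorem 3.6 of
\cite{AA} and the theorem in the introduction of that paper. It also confirms
the expectation, expressed in \cite[Section 5]{AA}, that triangulability is
unnecessary.
\item The exception is real: generic circle homeomorphisms do have physical
measures \cite[Theorem 3.8]{AA}. The hypothesis $n\ge2$ enters our proof only
through Lemma \ref{separate}.
\end{itemize}

\section{Proof of Theorem \ref{main}}

An \emph{$\eps$-trap} for $f$ is a compact set $T$ such that, for some
$k\ge1$,
\[
f^k(T)\subset\interior T
\qquad\text{and}\qquad
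\diam f^l(T)<\eps\quad\text{for }0\le l<k .
\]
Its \emph{orbit} $T\cup f(T)\cup\dots\cup f^{k-1}(T)$ is compact and forward
invariant. The trap \emph{captures} a point $x$ if $f^i(x)\in\interior T$ for
some $i\ge0$. The captured points form an open set.

Each iterate $f^l$ depends continuously on $f$. Hence the following
conditions on given compact sets \emph{persist} under small perturbations of
$f$: being an $\eps$-trap; two traps having disjoint orbits; a trap $T$
capturing every point of a compact set. (For the last one, write the compact
set as a finite union of compact pieces, each sent into $\interior T$ by a
single iterate.)

\begin{trapping}
Given $\eps>0$, let $\cC_\eps$ be the set of $f\in\cC$ for which there are
compact sets $K_1,\dots,K_N$, with union $K$, and $\eps$-traps
$T_1,\dots,T_N$ such that
\begin{enumerate}[i)]
\item $m(K)>1-\eps$, and $m(K_s)<\eps$ for every $s$;
\item $T_s$ captures every point of $K_s$;
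\item $f(K)\cap K=\emptyset$;
\item outside the exceptional case, the orbits of the $T_s$ are pairwise
disjoint.
\end{enumerate}
Then $\cC_\eps$ is open and dense in $\cC$.
\end{trapping}

We deduce the theorem now and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\bigcap_{q\ge1}\cC_{2^{-q}}$, and let $K^q$ be the set $K$
corresponding to $\eps=2^{-q}$. Let $\Lambda$ be the set of points that lie
in $K^q$ for all large $q$. By i) and Borel--Cantelli, $m(\Lambda)=1$.

By iii), $x$ and $f(x)$ cannot both lie in $\Lambda$. So
$m(f^{-1}(\Lambda))=0$, and $f$ is totally singular.

Let $x\in\Lambda$, and let $\varphi:M\to\RR$ be continuous with modulus of
continuity $w$. By ii), for arbitrarily small $\eps$ some iterate $y$ of $x$
lies in an $\eps$-trap $T$. With $k$ as in the definition of a trap, the
points $f^{ak+l}(y)$ and $f^l(y)$ both lie in $f^l(T)$, for all $a\ge0$ and
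$0\le l<k$. Thus the sequence $\varphi(f^t(y))$ stays within $w(\eps)$ of a
periodic sequence. The upper and lower limits of the Birkhoff averages of
$\varphi$ at $x$ therefore differ by at most $2w(\eps)$, and so they are
equal. Hence $\mu_x$ exists.

Finally, suppose that we are not in the exceptional case, and fix
$\eps=2^{-q}$. If $x\in K_s$ has Birkhoff limit $\mu$, then $\mu$ is
supported in the orbit of $T_s$. By iv), the basin of any given $\mu$ meets
at most one $K_s$, so by i) its measure is less than $2\eps$. As $q$ is
arbitrary, $\mu$ is not physical.
\end{proof}

\subsection*{Cells}

A \emph{cell} is an open subset of $M$ homeomorphic to $\RR^n$. We need three
simple facts about cells.

\begin{lemma}\label{squeeze}
Let $B$ be a cell, $K\subset B$ compact and $V\subset B$ open and nonempty.
There is $h\in\Hom(M)$, equal to the identity outside $B$, with
$h(K)\subset V$.
\end{lemma}

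\begin{proof}
Identify $B$ with $\RR^n$ so that $0\in V$, and take $R>0$ with
$K\subset\{|x|\le R\}$. Let $h$ be a radial homeomorphism that multiplies by
a small constant on $\{|x|\le R\}$ and is the identity outside
$\{|x|\le2R\}$.
\end{proof}

We say that $h$ \emph{squeezes $K$ into $V$ within $B$}. Squeezes within
finitely many disjoint cells can be performed simultaneously. If these cells
have diameter less than $\delta$, then the resulting homeomorphism and its
inverse move points by less than $\delta$.

\begin{lemma}\label{cover}
For every $\delta>0$ there are disjoint cells $Q_1,\dots,Q_N$, each of
diameter and measure less than $\delta$, with $m(\bigcup_sQ_s)>1-\delta$.
\end{lemma}

\begin{proof}
Partition $M$ into finitely many Borel sets, each contained in a cell, and
choose compact subsets $A_r$ of them with total measure greater than
$1-\delta$. In the cell containing $A_r$, draw a cubical grid whose
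hyperplanes are $m$-null. This is possible because only countably many
hyperplanes of a given direction have positive measure. Keep the open cubes
that meet $A_r$. If the grids are fine enough, these cubes have diameter as
small as we like. They are then disjoint, since the $A_r$ are at positive
distance from each other, and they have small measure, since $M$ is compact
and $m$ has no atoms.
\end{proof}

\begin{lemma}\label{separate}
Suppose that $n\ge2$. Let $P\subset M$ be finite, and let $F_1,\dots,F_N$ be
disjoint subsets of $P$ contained in a cell $B$. There are disjoint cells
$D_s$ with $F_s\subset D_s\subset B$ and $\overline{D_s}\cap P=F_s$.
\end{lemma}

\begin{proof}
Identify $B$ with $\RR^n$, and choose linear coordinates
$(u,v)\in\RR^{n-1}\times\RR$ in which the points of $P\cap B$ have different
values of $u$. There is then a continuous $\psi:\RR^{n-1}\to\RR$ such that
$v-\psi(u)$ equals $s$ on $F_s$, and equals $0$ at the remaining points of
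$P\cap B$. For large $R$, take
\[
D_s=\{(u,v):|u|<R,\ |v-\psi(u)-s|<1/2\}.\qedhere
\]
\end{proof}

\subsection*{Closing}

The next lemma contains all of the dynamics, and does not involve $m$.

\begin{lemma}\label{closing}
Let $f\in\cC$, let $\delta>0$, and let $Q_1,\dots,Q_N$ be nonempty open sets.
There are $g\in\cC$ with $d(f,g)<\delta$ and $\delta$-traps $T_1,\dots,T_N$
for $g$ such that $T_s$ captures some point of $Q_s$. Outside the exceptional
case, the traps can be chosen with pairwise disjoint orbits.
\end{lemma}

\begin{proof}
Choose points $x_s\in Q_s$. If $f$ is a homeomorphism, choose them on
different orbits, as we may since orbits are countable. Pick an accumulation
point of each sequence $(f^t(x_s))_{t\ge0}$ and surround it by a cell $B_s$
of diameter less than $\delta$, in such a way that any two of the $B_s$ are
equal or disjoint. Let $i_s<j_s$ be the first two positive times at which the
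orbit of $x_s$ visits $B_s$.

\medskip
\emph{Homeomorphisms with $n\ge2$.} Put $k_s=j_s-i_s$ and
\[
F_s=\{f^{i_s}(x_s),f^{j_s}(x_s)\},\qquad
P=\{f^l(x_s):1\le s\le N,\ 0<l\le j_s\}.
\]
The sets $F_s$ are disjoint. Applying Lemma \ref{separate} in each of the
distinct cells $B_s$, we get disjoint cells $D_s$ with
$F_s\subset D_s\subset B_s$ and $\overline{D_s}\cap P=F_s$. Let
$Z=\bigcup_s\overline{D_s}$. If $0<l<j_s$ and $l\ne i_s$, then $f^l(x_s)$
lies neither in $B_s$ nor on the orbit of another $x_r$. It therefore belongs
to no $F_r$, and so lies outside $Z$.

By continuity, $f^{i_s}(x_s)$ has a compact neighbourhood $T_s$ such that
$T_s\cup f^{k_s}(T_s)\subset D_s$, while for $0<l<k_s$ the set $f^l(T_s)$
misses $Z$ and has diameter less than $\delta$. Let $h$ squeeze
$T_s\cup f^{k_s}(T_s)$ into $\interior T_s$ within $D_s$, simultaneously for
all $s$, and put $g=hf$. Then $d(f,g)<\delta$. As $h$ is the identity outside
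$Z$,
\begin{align*}
g^{i_s}(x_s)&=h(f^{i_s}(x_s))\in\interior T_s,\\
g^l(T_s)&=f^l(T_s)\quad\text{for }0\le l<k_s,\\
g^{k_s}(T_s)&=h(f^{k_s}(T_s))\subset\interior T_s.
\end{align*}
So $T_s$ is a $\delta$-trap for $g$ that captures $x_s$. Its orbit meets $Z$
only in $T_s$, and hence misses $T_r$ for $r\ne s$. This orbit is forward
invariant, and every point in the orbit of $T_r$ eventually enters $T_r$. The
two orbits are therefore disjoint.

\medskip
\emph{The exceptional case.} If $N=1$, then $P\cap B_1=F_1$, so we can do
without Lemma \ref{separate} and take for $D_1$ a large ball in
$B_1\cong\RR^n$. The argument above then works for any $f\in\cC$ in any
dimension. For general $N$, apply it to $Q_1,\dots,Q_N$ in turn, with
perturbations so small that they add up to less than $\delta$ and the earlier
traps and captures persist.

\medskip
\emph{Continuous maps.} Fix $s$ and drop it from the notation. For
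$0\le l\le j$, choose a cell $C_l\ni f^l(x)$ of diameter less than $\delta$,
with $C_0\subset Q$ and $C_i=C_j=B$. For $0\le l<j$, pick $y_l$ in the
nonempty open set $C_l\cap f^{-1}(C_{l+1})$. Do this for every $s$, keeping
all the chosen points distinct, and then set $y_j=y_i$.

Give the chosen points disjoint compact neighbourhoods, that of $y_l$ being
mapped by $f$ into $C_{l+1}$. On this neighbourhood define
$g=(1-\rho)f+\rho\,y_{l+1}$ in the coordinates $C_{l+1}\cong\RR^n$, where
$\rho$ is a continuous function with values in $[0,1]$, equal to $1$ near
$y_l$ and to $0$ on the boundary. Put $g=f$ elsewhere. Then $d(f,g)<\delta$,
and $g\equiv y_{l+1}$ near $y_l$. A small compact neighbourhood $T$ of $y_i$
is thus a $\delta$-trap that captures $y_0\in Q$. Its orbit is
$T\cup\{y_l:i<l<j\}$, and these orbits are disjoint for different $s$.
\end{proof}

\subsection*{Conjugating}

\begin{proof}[Proof of the Trapping Lemma]
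The set $\cC_\eps$ is open, because ii), iii) and iv) persist. To prove that
it is dense, fix $f\in\cC$ and $0<\delta<\eps/3$. Take cells $Q_s$ as in
Lemma \ref{cover}, and compact sets $K_s\subset Q_s$ whose union $K$ has
measure greater than $1-\delta$. Then i) holds.

Lemma \ref{closing} provides a map $g$ with $d(f,g)<\delta$ and
$\delta$-traps $T_s$ capturing points $x_s\in Q_s$. Let
$X=\{x_1,\dots,x_N\}$. We may assume that $g(X)\cap X=\emptyset$. Indeed,
squeezes within tiny disjoint cells push the finite set $g(X)$ off $X$, and
the conclusions of Lemma \ref{closing} persist when $g$ is followed by these
squeezes. Consequently each $x_s$ has an open neighbourhood $V_s\subset Q_s$
such that
\begin{equation}\label{V}
T_s\text{ captures every point of }V_s,
\qquad\text{and}\qquad
g(V)\cap V=\emptyset\ \text{ for }V=\textstyle\bigcup_sV_s .
\end{equation}

Let $h$ squeeze $K_s$ into $V_s$ within $Q_s$, simultaneously for all $s$,
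and put
\[
\tilde g=h^{-1}gh .
\]
Since $h^{-1}$ moves points by less than $\delta$, the sets $h^{-1}(T_s)$ are
$3\delta$-traps, hence $\eps$-traps, for $\tilde g$. Their orbits are
disjoint whenever those of the $T_s$ are, which gives iv). Since
$h(K_s)\subset V_s$, the two assertions of \eqref{V} become ii) and iii) for
$\tilde g$. Thus $\tilde g\in\cC_\eps$. Finally,
\[
d(\tilde g,f)\le d(h^{-1}gh,gh)+d(gh,fh)+d(fh,f)
\le 2\delta+\sup_{d(x,y)\le\delta}d(f(x),f(y)),
\]
which tends to $0$ with $\delta$.
\end{proof}

\end{document}
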